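# Kähler–Einstein toric Fano manifolds with prescribed α-invariant

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $X$ be a Fano manifold of dimension $n$ and $K$ a compact group of automorphisms of $X$. Tian [T] attached to this pair a number $\alpha_K(X)$ and proved that $X$ is Kähler–Einstein if $\alpha_K(X)>\frac n{n+1}$. Nadel [N] gave a related criterion in terms of invariant multiplier ideal sheaves. Both criteria improve as $K$ grows. It is therefore natural to ask how close they come to being necessary when all the symmetry of $X$ is used.

For toric $X$, let $G$ be generated by the compact torus and the symmetries of the fan. Batyrev and Selivanova [BS] showed that symmetric toric Fano manifolds are Kähler–Einstein, and asked about the converse. Song [S] computed $\alpha_G$. It equals $1$ in the symmetric case and is a rational number in $(0,\frac12]$ otherwise. Wang and Zhu [WZ] settled the existence problem by another method. Nill and Paffenholz [NP] then found non-symmetric Kähler–Einstein examples in dimensions 7 and 8, with $\alpha_G=\frac12$, and Nakagawa [Na] generalized them.

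For singular toric varieties and the trivial group, Liu–Zhu [LZ] and Wu [W] have recently determined the α-invariants that are compatible with K-polystability. In this paper we treat the smooth equivariant problem. We show that a Kähler–Einstein metric excludes none of the values allowed by Song's theorem.

**Theorem 1.1.** *Let $p,q$ be integers with $1\le p\le q/2$. There is a Kähler–Einstein toric Fano manifold $X$ of dimension $4q-1$ such that*

(a) $\alpha_G(X)=p/q$;

(b) $\alpha_K(X)\le p/q$ *for every compact subgroup $K\subset \operatorname{Aut}(X)$.*

*Hence the set of values of $\alpha_G$ on Kähler–Einstein toric Fano manifolds is exactly $\{1\}\cup(\mathbb Q\cap(0,\frac12])$.*

**Corollary 1.2.** *Let $a(n)$ be the least value of $\alpha_G$ on Kähler–Einstein toric Fano $n$-folds. For $n\ge7$,*
$$\frac1{n+1}\le a(n)\le\frac4{n-2}.$$
*The same bounds hold with $\sup_K\alpha_K$ in place of $\alpha_G$.*

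The lower bound holds without any group, by Fujita–Odaka [FO]. So in the worst case the whole automorphism group improves it only by a bounded factor.

Let $R(X)$ be the supremum of those $t\le 1$ for which some Kähler form $\omega\in c_1(X)$ satisfies $\operatorname{Ric}\omega>t\omega$. Tian's method gives $R(X)\ge\min\{1,\alpha_G(X)\}$. No better inequality independent of the dimension holds for toric manifolds.

**Theorem 1.3.** *Fix a rational number $\alpha\in(0,\frac12]$. As $X$ runs over the toric Fano manifolds with $\alpha_G(X)=\alpha$, the numbers $R(X)$ form a dense subset of $[\alpha,1]$ which contains $1$.*

The manifolds are projective bundles whose Duistermaat–Heckman measure has more symmetry than the manifold itself. The measure decides whether a Kähler–Einstein metric exists, while $\alpha_G$ sees only actual automorphisms. The case $q=2$ of Theorem 1.1 is the sevenfold of [NP], which is the model for our construction.

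These results are limited to the toric case, and we do not determine the best constant in Corollary 1.2.

## §2. Notations

For a compact group $K\subset\operatorname{Aut}(X)$, fix a $K$-invariant Kähler form $\omega\in c_1(X)$. Then $\alpha_K(X)$ is the supremum of all $\lambda>0$ for which $\int_Xe^{-\lambda(\varphi-\sup\varphi)}\omega^n$ is bounded on the set of $K$-invariant Kähler potentials $\varphi$.

Let $X$ be a toric Fano manifold with torus $T$ and character lattice $M$. For each primitive ray generator $v$ of its fan, let $D_v$ be the corresponding divisor and put
$$\ell_v(u)=1+\langle u,v\rangle,\qquad \Sigma=\{u\in M_{\mathbb R}:\ \ell_v(u)\ge0\text{ for all }v\}.$$
Thus $\Sigma$ is the anticanonical polytope. Let $W$ be the group of automorphisms of $M$ that preserve $\Sigma$. The normalizer of $T$ in $\operatorname{Aut}(X)$ is $T\rtimes W$, and $G=(S^1)^n\rtimes W$. We write $\Sigma^W$ for the set of fixed points of $W$ in $\Sigma$. The manifold $X$ is *symmetric* if $\Sigma^W=\{0\}$.

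We use two known theorems.

**Theorem 2.1** (Song [S]). *One has*
$$\alpha_G(X)^{-1}=\max_{u\in\Sigma^W}\ \max_v\ \ell_v(u).$$
*In particular $\alpha_G(X)$ is rational. It is $1$ if $X$ is symmetric and at most $\frac12$ otherwise.*

In [S] the invariant of a non-symmetric $X$ is given as the minimum of $\frac{s}{1+s}$ over the fixed points $u\in\partial\Sigma$, where $s>0$ is defined by $-su\in\partial\Sigma$. Since $s^{-1}=\max_v\langle u,v\rangle$, the two forms agree.

**Theorem 2.2.** *Let $\bar u$ be the barycenter of $\Sigma$.*

(a) (Mabuchi [M], Wang–Zhu [WZ]) *$X$ is Kähler–Einstein if and only if $\bar u=0$.*

(b) (Li [L]) $R(X)^{-1}=\max_v\ell_v(\bar u)$.

Part (b) is Li's ratio of lengths, rewritten in the same way. As $\bar u\in\Sigma^W$, the two theorems give
$$\alpha_G(X)\le R(X)\le1. \tag{2.1}$$

## §3. A family of projective bundles

Fix $q\ge2$. Let $B_0,B_1,\dots,B_q$ be products of odd-dimensional projective spaces, of dimensions $d_0,\dots,d_q$. We allow $B_0$ to be a point, but require $d_i>0$ for $i\ge1$. Each projective space $F$ occurring as a factor is written $F=\mathbb P^{2k_F-1}$, and $i(F)$ denotes the index of the product to which it belongs.

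Take real coordinates $x_1,\dots,x_q$, and $y_{F,1},\dots,y_{F,2k_F}$ for each factor $F$. Let $x_0$ denote the constant $1$. Define an affine space $\mathbb A$ by
$$\sum_{i=1}^qx_i=q,\qquad \sum_{j=1}^{2k_F}y_{F,j}=k_F\,(1+x_{i(F)})\quad\text{for every }F. \tag{3.1}$$
It contains the point with all coordinates equal to $1$, which we take as the origin. Let $M$ be the lattice of integer points of $\mathbb A$. Let $\Sigma\subset\mathbb A$ be the polytope on which all coordinates are nonnegative. Its dimension is
$$n=q-1+d_0+\dots+d_q.$$

**Lemma 3.1.** *$\Sigma$ is the anticanonical polytope of a toric Fano manifold, and the functions $\ell_v$ are the coordinates $x_1,\dots,x_q$ and $y_{F,j}$.*

*Proof.* Choose one $x_i$ with $i\ge1$, and one $y_{F,j}$ for each $F$. By (3.1), the chosen coordinates are integral affine functions of the other $n$ coordinates. So these $n$ coordinates identify $M$ with $\mathbb Z^n$. Their common zero is a vertex of $\Sigma$, at which the chosen coordinates are positive.

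Conversely, the right-hand sides in (3.1) are positive on $\Sigma$. At each point of $\Sigma$, therefore, some $x_i$ with $i\ge1$ is positive, and so is some $y_{F,j}$ for each $F$. At a vertex at least $n$ coordinates vanish, so every vertex is of the kind just described.

Thus $\Sigma$ is a smooth lattice polytope. Each coordinate vanishes at some vertex, so it is a primitive equation of a facet. It also takes the value $1$ at the origin. ∎

We denote this manifold by $X=X(B_0;B_1,\dots,B_q)$, and omit $B_0$ when it is a point. It is a $\mathbb P^{q-1}$-bundle over $\prod B_i$. Write $D_i$ and $D_{F,j}$ for the divisors corresponding to $x_i$ and $y_{F,j}$.

**Lemma 3.2.** *One has $h^0(X,D_i)=1$. The $T$-invariant members of $|D_{F,j}|$ are exactly $D_{F,1},\dots,D_{F,2k_F}$.*

*Proof.* By (3.1), two divisors of the form $\sum a_iD_i+\sum b_{F,j}D_{F,j}$ are linearly equivalent exactly when they have the same values of
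$$\sum_{i=1}^q a_i\qquad\text{and}\qquad \sum_jb_{F,j}-k_Fa_{i(F)}\quad\text{for every }F.$$
Here $a_0=0$.

Suppose such a divisor is effective and equivalent to $D_i$. Then $a_1+\dots+a_q=1$. For a factor $F$ of $B_i$ we also have $0\le\sum_jb_{F,j}=k_F(a_i-1)$. Hence $a_i=1$, and all other coefficients vanish. The space $H^0(X,D_i)$ is a sum of one-dimensional weight spaces, one for each invariant member of $|D_i|$. So it has dimension one.

If the divisor is effective and equivalent to $D_{F,j}$, then all $a_i$ vanish. The sum $\sum_{j'}b_{F',j'}$ is then $1$ for $F'=F$ and $0$ for the other factors $F'$. ∎

Call two indices $i,i'\in\{1,\dots,q\}$ *equivalent* if $B_i$ and $B_{i'}$ have the same factors, counted with multiplicity.

**Proposition 3.3.** *The group $W$ permutes $D_1,\dots,D_q$, and its orbits are the equivalence classes. If the smallest class has $p$ elements, then $\alpha_G(X)=p/q$.*

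*Proof.* By Lemma 3.1, $W$ is the group of permutations of the coordinates that preserve $\mathbb A$. Such a permutation $\sigma$ respects linear equivalence. By Lemma 3.2 it therefore permutes $x_1,\dots,x_q$, and it permutes the factors $F$ preserving $k_F$.

The functions $x_0,\dots,x_q$ are pairwise distinct on $\mathbb A$. So (3.1) forces $i(\sigma F)=\sigma(i(F))$, where $\sigma(0)=0$. Hence $\sigma(i)$ is equivalent to $i$ for $i\geq 1$.

Conversely, $W$ contains all permutations of the $y_{F,j}$ with $F$ fixed. It also contains the exchange of two equivalent indices together with their factors. It follows that $\Sigma^W$ is cut out in $\Sigma$ by
$$x_i=x_{i'}\ \text{ for equivalent }i,i',\qquad y_{F,j}=\tfrac12(1+x_{i(F)}).$$
On this set the maximum of $x_i$ is $q$ divided by the size of the class of $i$. Moreover $y_{F,j}\le\frac12(1+q/p)\le q/p$. Theorem 2.1 now gives $\alpha_G(X)=p/q$. ∎

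Thus $\alpha_G$ depends on which of the $B_i$ are isomorphic. The position of the barycenter depends only on their dimensions. Put
$$\Delta=\Big\{x\in\mathbb R^q_{\ge0}:\sum x_i=q\Big\},\qquad \rho(x)=\prod_{i=1}^q(1+x_i)^{d_i},\qquad \bar x_i=\frac{\int_\Delta x_i\,\rho\,dx}{\int_\Delta\rho\,dx}.$$

**Proposition 3.4.** *One has $R(X)^{-1}=\max_{1\le i\le q}\bar x_i$. The manifold $X$ is Kähler–Einstein if and only if $d_1=\dots=d_q$.*

*Proof.* The fiber of $\Sigma\to\Delta$ over $x$ is a product of simplices, one for each $F$, of dimension $2k_F-1$ and size $k_F(1+x_{i(F)})$. Its volume is a constant multiple of $\rho(x)$. At its barycenter $y_{F,j}=\frac12(1+x_{i(F)})$. Hence the barycenter of $\Sigma$ has coordinates
$$x_i=\bar x_i,\qquad y_{F,j}=\tfrac12(1+\bar x_{i(F)}),$$
where $\bar x_0=1$. The numbers $\bar x_1,\dots,\bar x_q$ have average $1$, so the largest of all these coordinates is $\max_i\bar x_i$. Theorem 2.2 gives the formula for $R(X)$. It also shows that $X$ is Kähler–Einstein exactly when $\bar x_1=\dots=\bar x_q$.

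If $d_1=\dots=d_q$, then $\rho$ is invariant under all permutations of the $x_i$, and the $\bar x_i$ are equal.

Otherwise we may assume $e=d_1-d_2>0$. Write $\rho=(1+x_1)^e\rho_0$, where $\rho_0>0$ is symmetric in $x_1,x_2$. Exchanging these two variables gives
$$\int_\Delta(x_1-x_2)\rho\,dx=\frac12\int_\Delta(x_1-x_2)\big((1+x_1)^e-(1+x_2)^e\big)\rho_0\,dx>0 .$$
Thus $\bar x_1>\bar x_2$. ∎

## §4. Proof of the main theorems

*Proof of Theorem 1.1.* Take
$$B_1=\dots=B_p=\mathbb P^3,\qquad B_{p+1}=\dots=B_q=\mathbb P^1\times\mathbb P^1\times\mathbb P^1,$$
and let $X_{p,q}=X(B_1,\dots,B_q)$. Its dimension is $(q-1)+3q=4q-1$. It is Kähler–Einstein by Proposition 3.4. The equivalence classes have sizes $p$ and $q-p\ge p$, so Proposition 3.3 gives (a). Part (b) is Proposition 5.1 below. The last assertion follows from (a), Theorem 2.1 and $\alpha_G(\mathbb P^1)=1$. ∎

*Proof of Corollary 1.2.* A convex body $\Sigma\subset\mathbb R^n$ with barycenter $0$ satisfies $-\Sigma\subset n\Sigma$, by Minkowski's classical inequality. For Kähler–Einstein $X$ this gives $\ell_v\le n+1$ on $\Sigma$. Hence $\alpha_G(X)\ge\frac1{n+1}$.

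For the upper bound let $q=\lfloor\frac{n+1}4\rfloor\ge2$. Take the data of $X_{1,q}$ together with $B_0=(\mathbb P^1)^{n+1-4q}$. The resulting $n$-fold is Kähler–Einstein by Proposition 3.4. By Propositions 3.3 and 5.1,
$$\alpha_G=\sup_K\alpha_K=\frac1q\le\frac4{n-2}.\qquad∎$$

*Proof of Theorem 1.3.* Write $\alpha=p/q$. By (2.1) the values of $R$ lie in $[\alpha,1]$, and $R(X_{p,q})=1$.

Fix a rational number $\xi\in(1,q/p)$ and put $\eta=\frac{q-p\xi}{q-p}\in(0,1)$. Let $x^*\in\Delta$ have its first $p$ coordinates equal to $\xi$ and the others equal to $\eta$. For sufficiently divisible positive integers $m$, define $Y_m=X(B_1,\dots,B_q)$ by
$$B_i=(\mathbb P^1)^{m(1+x_i^*)}.$$
Since $\xi\ne\eta$, the equivalence classes have sizes $p$ and $q-p$. Thus $\alpha_G(Y_m)=\alpha$.

The density of $Y_m$ is $\rho=e^{mh}$, where
$$h(x)=\sum_{i=1}^q(1+x_i^*)\log(1+x_i).$$
The function $h$ is strictly concave, and all its partial derivatives at $x^*$ equal $1$. So $x^*$ is its unique maximum point on $\Delta$. The probability measures proportional to $e^{mh}dx$ therefore converge to the point mass at $x^*$. By Proposition 3.4, $R(Y_m)\to1/\xi$. The numbers $1/\xi$ are dense in $[\alpha,1]$. ∎

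## §5. Multiplier ideal sheaves

We now show that no other choice of group helps, either in Tian's criterion or in Nadel's. Let $X$ be any manifold of §3. Let $I\subset\{1,\dots,q\}$ be a smallest equivalence class, let $p=|I|$, and put $Z=\sum_{i\in I}D_i$.

**Proposition 5.1.** *The divisor $Z$ is invariant under $\operatorname{Aut}(X)$. For every compact $K\subset\operatorname{Aut}(X)$ there is a $K$-invariant $\omega$-plurisubharmonic function $\varphi$ whose multiplier ideal sheaves are*
$$\mathcal J(\gamma\varphi)=\mathcal O_X\big(-\lfloor\gamma q/p\rfloor Z\big),\qquad\gamma>0 .$$
*Moreover $\alpha_K(X)\le p/q$.*

*Proof.* The identity component $\operatorname{Aut}^0(X)$ acts trivially on $\operatorname{Pic}(X)$. By Lemma 3.2 it therefore preserves each $D_i$. Since maximal tori are conjugate, $\operatorname{Aut}(X)$ is generated by $\operatorname{Aut}^0(X)$ and $T\rtimes W$. By Proposition 3.3, $Z$ is invariant.

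Consider the linear system $|-pK_X-qZ|$. Its monomial sections correspond to the points $u\in\Sigma$ with $pu$ integral and $x_i\ge q/p$ for $i\in I$. By (3.1), such a point has $x_i=q/p$ for $i\in I$ and $x_i=0$ for the other $i\ge1$. So the $T$-invariant members are the divisors $\sum b_{F,j}D_{F,j}$, where the $b_{F,j}$ are arbitrary nonnegative integers with
$$\sum_jb_{F,j}=k_F(p+px_{i(F)}).$$
For each $F$, the divisors $D_{F,j}$ have empty intersection. Hence this linear system is base point free.

Let $V\subset H^0(X,-pK_X)$ be the space of sections vanishing on $qZ$. It is $K$-invariant. Choose a basis $s_1,\dots,s_r$ of $V$ that is orthonormal for a $K$-invariant inner product. Choose also a $K$-invariant Hermitian metric on $-pK_X$ with curvature $p\omega$. Put
$$\varphi=\frac1p\log\sum_j\|s_j\|^2 .$$
This function is $K$-invariant and $\omega$-plurisubharmonic. If $f$ is a local equation of $Z$, then $\varphi-\frac qp\log|f|^2$ is smooth, by base point freeness. Since $Z$ has simple normal crossings, the formula for $\mathcal J(\gamma\varphi)$ follows.

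For $0<\varepsilon\le1$, the functions
$$\varphi_\varepsilon=\frac1p\log\Big(\varepsilon+\sum_j\|s_j\|^2\Big)$$
are $K$-invariant Kähler potentials. Their suprema stay in a bounded interval, and they decrease to $\varphi$ as $\varepsilon\to0$. For $\lambda\ge p/q$, monotone convergence gives $\int_Xe^{-\lambda\varphi_\varepsilon}\omega^n\to\infty$. Hence $\alpha_K(X)\le p/q$. ∎

Nadel's method proves existence by excluding invariant multiplier ideal subschemes with exponent $\gamma\in(\frac n{n+1},1)$. Song [S] observed that $G$-invariant ones exist on every non-symmetric toric Fano manifold. Proposition 5.1 shows how large they can be in the presence of a Kähler–Einstein metric. On $X_{1,q}$ we have $n+1=4q$. So for every such $\gamma$ and every compact group, the divisor $(q-1)D_1$ is an invariant multiplier ideal subscheme, and its multiplicity is $\frac{n-3}4$.

## §6. Examples

The table follows from Propositions 3.3 and 3.4.

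| $(B_1,\dots,B_q)$ | $n$ | $\alpha_G$ | Kähler–Einstein |
|---|---|---|---|
| $(\mathbb P^3,\ \mathbb P^3)$ | 7 | $1$ | yes |
| $(\mathbb P^3,\ (\mathbb P^1)^3)$ | 7 | $1/2$ | yes |
| $(\mathbb P^3,\ (\mathbb P^1)^3,\ (\mathbb P^1)^3)$ | 11 | $1/3$ | yes |
| $(\mathbb P^3,\ \mathbb P^3,\ (\mathbb P^1)^3,\ (\mathbb P^1)^3,\ (\mathbb P^1)^3)$ | 19 | $2/5$ | yes |
| $(\mathbb P^1\times\mathbb P^7,\ \mathbb P^3\times\mathbb P^5)$ | 17 | $1/2$ | yes |
| $(\mathbb P^1\times\mathbb P^3,\ \mathbb P^5\times\mathbb P^7)$ | 17 | $1/2$ | no |

The second row is the sevenfold of Nill and Paffenholz. The last two rows are $\mathbb P^1$-bundles over the same base $\mathbb P^1\times\mathbb P^3\times\mathbb P^5\times\mathbb P^7$. They have the same group $W=S_2\times S_4\times S_6\times S_8$ and the same value of $\sup_K\alpha_K$, yet only one of them is Kähler–Einstein.
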